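# The sharp exponent in the probabilistic cover-free problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Gilboa and Gueron asked how small $\Pr(S_0\subseteq S_1\cup\dots\cup S_r)$ can be for independent, identically distributed random subsets of an $n$-element set. Hunter, Milojević, Sudakov and Tomon determined the answer up to a constant factor in the exponent. We determine the constant: the minimum is $\exp(-((\ln 2)^2+o(1))\,n/r)$ whenever $r\to\infty$ and $n/r\to\infty$. Thus the uniform distribution on the sets of one suitable size is asymptotically optimal among all distributions. The main tool is a Poisson lower bound for the exponential moments of the intersection of two independent sparse random sets.

## 1. Introduction

For a probability distribution $p$ on the subsets of $[n]$, let
$$\tau_r(p)=\Pr(S_0\subseteq S_1\cup\dots\cup S_r),\qquad \tau(n,r)=\min_p\tau_r(p),$$
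where $S_0,\dots,S_r$ are independent with law $p$. Let $g_r(n)$ be the largest size of an $r$-cover-free family on $[n]$. Let $\tau^{\rm CF}(n,r)$ be the minimum of $\tau_r$ over distributions supported on $r$-cover-free families.

### Previous results

Alon, Gilboa and Gueron [1] solved the case $r=1$. For $r\ge2$, their main theorem gives a constant $\mu_r<1$ such that
$$\tau(n,r)<\mu_r^n\,\tau^{\rm CF}(n,r)\quad\text{for all large }n. \tag{1}$$
They also proved that $C_r\,r^{-8n/r}\le\tau(n,r)\le e^{1-n/(er)}$ for large $n$.

Hunter, Milojević, Sudakov and Tomon [8] improved the lower bound to $2^{-O(n/r)}$, which is tight up to the constant in the exponent. The best constants that we know of from earlier work are
$$e^{-(\ln 2)\,n/r}\ \le\ \tau(n,r)\ \le\ 2e^{-(\ln2)^2\,n/(r+1)}. \tag{2}$$
The lower bound is the information-theoretic one (compare [3, 8]). The upper bound is that of the Bloom filter [2]. We recall both proofs below.

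Mézard and Toninelli [10] proved a lower bound with the constant $(\ln2)^2$ in a related group-testing model, using the FKG inequality. In that model the number of sets in the union is random. Passing from a Poisson number of sets with mean $(1-\varepsilon)r$ to exactly $r$ sets costs an additive error $e^{-\Theta(\varepsilon^2r)}$. Their argument therefore yields the constant in our problem when $n=o(r^2)$. It does not reach the regime of [1], where $n$ is arbitrarily large compared with $r$.

### New results

We close the gap between $\ln 2\approx0.693$ and $(\ln2)^2\approx0.480$ in (2), uniformly in $n$.

**Theorem 1.** *There are absolute constants $C,c>0$ such that, for all $n\ge1$, all $r\ge2$ and every distribution $p$,*
$$\tau_r(p)\ \ge\ \exp\left(-\Big((\ln2)^2+\frac{C}{(\ln r)^c}\Big)\frac nr\right).$$
*Consequently, $\tau(n,r)=\exp(-((\ln2)^2+o(1))\,n/r)$ whenever $r\to\infty$ and $n/r\to\infty$.*

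This gives the asymptotically sharp form of (1). For large $n$ we have $r^{-8n/r^2}\le 1/g_r(n)\le\tau^{\rm CF}(n,r)\le1$ (see [1]). Hence Theorem 1 and (2) imply the following.

**Corollary.** *The infimum of the constants $\mu_r$ for which (1) holds is $\exp(-((\ln2)^2+o(1))/r)$ as $r\to\infty$.*

The quantity $\tau_r(p)$ is also the false-positive probability of an $n$-bit Bloom filter that stores $r$ keys, with bit patterns drawn from an arbitrary distribution $p$. Damaschke and Schliep [5] studied the problem of optimizing these patterns. By Theorem 1, false-positive probability $\delta$ requires $n\ge(1-o_r(1))\,r\ln(1/\delta)/(\ln2)^2$, uniformly in $\delta$. So no choice of patterns improves the leading constant of the standard filter.

Theorem 1 improves on (2) for all $r$ above an absolute constant. We do not determine the exact exponent for any fixed $r\ge2$.

### The main tool

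Throughout, $N=n/r^2$. Call a random set $Y\subseteq[n]$ **$K$-diffuse** if, with $Y'$ an independent copy,
$$\Pr(i\in Y)\le K/r\ \text{ for all }i,\qquad \mathbb E\,e^{|Y\cap Y'|/K}\le e^{KN}.$$

**Theorem 2.** *There are absolute constants $K_0,C_0\ge1$ such that the following holds for $K\ge K_0$ and $r\ge\exp(K^{C_0})$. If $R,S$ are independent $K$-diffuse random sets, possibly with different laws, then*
$$\ln\mathbb E\,(1+K)^{|R\cap S|}\ \ge\ K\,\mathbb E|R\cap S|-N/K.$$

For a Poisson variable $X$ one has $\ln\mathbb E(1+K)^X=K\,\mathbb EX$, so the main term is the Poisson value. Small marginals alone would not suffice: a random row and a random column of an $r\times r$ grid always meet in exactly one point.

We prove Theorem 2 in Sections 2 and 3, and deduce Theorem 1 in Section 4. The proof couples two stochastic localizations, in the sense of Eldan [6] and Chen and Eldan [4]. One step adapts the entropy argument behind the pinning lemma of Montanari [11] and Raghavendra and Tan [12]. Lemma 6 is a weighted form of the "own subset" argument of Erdős, Frankl and Füredi [7].

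*Proof of (2).* Let $U=S_1\cup\dots\cup S_r$. By independence, $r\,I(S_1;U)\le H(U)\le n\ln2$. The event $S_1\subseteq U$ has probability $1$ under the joint law of $(S_1,U)$, and probability $\tau_r(p)$ under the product of the marginals. Data processing gives $I(S_1;U)\ge\ln(1/\tau_r(p))$, which proves the lower bound.

For the upper bound, let $p$ be uniform on the sets of size $j=\lfloor(1-2^{-1/r})n\rfloor$. The events $\{i\in U\}$ have probability at most $1/2$. They are negatively associated, because uniform sampling without replacement is negatively associated and this property is preserved by independent unions and by increasing functions of disjoint sets of variables [9]. Hence $\tau_r(p)\le2^{-j}$. Finally, $1-2^{-1/r}\ge(\ln2)/(r+1)$. ∎

## 2. Coupled localizations

Write $Y_i$ for the indicator of $i\in Y$, and put $\ln_+x=\max(0,\ln x)$.

Let $\mu$ be a distribution on subsets of $[n]$. A **localization** of $\mu$ is a random process of distributions $(\mu_t)_{0\le t\le T}$ with $\mu_0=\mu$, of the following kind. Write $u_i=u_i(t)=\mu_t(Y_i=1)$. *Hits* at coordinate $i$ arrive at a predictable rate $a_i(t)$, which is at most a deterministic constant times $u_i$. Hits at different coordinates are never simultaneous.

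- At a hit at $i$, the mass $\mu_t(Y)$ is multiplied by $Y_i/u_i$. In other words, we condition on $i\in Y$.
- Between hits, $\frac{d}{dt}\mu_t(Y)=-\mu_t(Y)\sum_i a_i\,(Y_i/u_i-1)$.

Rates and jumps are evaluated at left limits, and terms with $u_i=0$ are omitted.

The total mass remains $1$. The continuous motion compensates the jumps, so every $\mu_t(Y)$, and hence every $u_i(t)$, is a martingale. On $[0,T]$ the rates are bounded and the nonzero masses are bounded away from zero. This justifies the expectations below. By the *drift* of a process we mean its derivative between hits plus the sum of its possible jumps weighted by their rates.

**Lemma 3.** *Let $\mu_t,\nu_t$ be localizations of $\mu,\nu$ on the same filtered probability space, with marginal vectors $u,v$. Suppose that every hit is either private (only one process is hit at that time) or shared (both are hit at the same coordinate). Let $s_i$ be the rate of shared hits at $i$, and suppose that $s_i=0$ after the first shared hit at $i$. Then, for $(R,S)\sim\mu\otimes\nu$, $w>0$ and $\lambda\ge0$,*
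$$\ln\mathbb E\big((1+w)e^\lambda\big)^{|R\cap S|}\ge\lambda\,\mathbb E\langle u(T),v(T)\rangle+\mathbb E\int_0^T\sum_i s_i\Big(1+\ln\frac wT-\ln_+\frac{s_i}{u_iv_i}\Big)dt.$$

*Proof.* Put $w_t=w(1-t/T)$ and $g_i=\ln(w/T)-\ln_+(s_i/(u_iv_i))$, so that $s_ie^{g_i}/(u_iv_i)\le w/T$. Let $A_t$ be the set of coordinates that have had a shared hit by time $t$. For fixed sets $R,S$, define
$$\Gamma_t=\sum_{\substack{\text{shared hits }(t',i)\\ t'\le t}}g_i(t')+\int_0^t\sum_is_i\Big(\frac{R_i}{u_i}+\frac{S_i}{v_i}-1\Big)dt',$$
$$M_t=\mu_t(R)\,\nu_t(S)\,(1+w_t)^{|(R\cap S)\setminus A_t|}\,e^{\Gamma_t}.$$
Private hits are exactly compensated. Hence the drift of $M_t$ is $M_t$ times
$$\sum_is_i\Big(\frac{R_iS_ie^{g_i}}{u_iv_i(1+w_t)}-1\Big)-\sum_is_i\Big(\frac{R_i}{u_i}+\frac{S_i}{v_i}-2\Big)-\frac{w\,|(R\cap S)\setminus A_t|}{T(1+w_t)}+\sum_is_i\Big(\frac{R_i}{u_i}+\frac{S_i}{v_i}-1\Big).$$
This expression equals
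$$\frac1{1+w_t}\sum_{i\in(R\cap S)\setminus A_t}\Big(\frac{s_ie^{g_i}}{u_iv_i}-\frac wT\Big)\le0.$$
Therefore
$$\mu(R)\nu(S)(1+w)^{|R\cap S|}\ge\mathbb E\big[\mu_T(R)\nu_T(S)e^{\Gamma_T}\big].$$

Multiply by $e^{\lambda|R\cap S|}$ and sum over $R,S$. The right side becomes the expectation of $e^{\lambda|R\cap S|+\Gamma_T}$ in the experiment that first runs the processes and then draws $(R,S)\sim\mu_T\otimes\nu_T$. In this experiment, the martingale property shows that $R_i$ and $S_i$ have conditional means $u_i(t)$ and $v_i(t)$ given the history up to time $t$. Hence
$$\mathbb E\Gamma_T=\mathbb E\int_0^T\sum_is_i(g_i+1)\,dt,\qquad \mathbb E|R\cap S|=\mathbb E\langle u(T),v(T)\rangle.$$
Jensen's inequality finishes the proof. ∎

**Lemma 4.** *Let $K,T\ge1$. Every localization of a $K$-diffuse law satisfies*
$$\mathbb E\sum_iu_i(T)^2\le2K^2N+2K\,\mathbb E\int_0^T\sum_ia_i\Big(\ln(2KT)+\ln_+\frac{a_i}{u_i^2}\Big)dt.$$

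*Proof.* After the first hit at $i$ we have $u_i=1$. Later hits at $i$, and the terms compensating them, have no effect and can be deleted. Apply Lemma 3 with $\nu_t=\mu_t$, all remaining hits shared, and $w=\lambda=1/(2K)$. Since $(1+w)e^\lambda\le e^{1/K}$, the left side in Lemma 3 is at most $KN$. Rearrange and use $s_i\le a_i$. ∎

## 3. Proof of Theorem 2

We run shared hits at a rate slightly below $u_iv_i$, and show that the expected total rate hardly decreases. Lemma 3 then gives the theorem.

Let $K$ be large, and set
$$H=K^{12},\qquad\gamma=K^{-C_1},\qquad C_0=C_1+1,$$
where $C_1$ is a large absolute constant. Then $r^{-\gamma}\le e^{-K}$. We write $X\lesssim Y$ for $X\le K^{O(1)}Y$. All such implicit exponents are absolute and independent of $C_1$.

Let $\mu,\nu$ be the laws of $R,S$, and let $Z=\mathbb E(1+K)^{|R\cap S|}$. Since $\mathbb E|R\cap S|\le K^2N$, we may assume that $\ln Z\le K^3N$.

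### 3.1. The process

We define localizations $\mu_t,\nu_t$ for $0\le t\le K$. Put
$$\Phi(x,y)=(Hr^2)^{-\gamma}(xy)^{1-\gamma},\qquad\Omega=\{(x,y):Hr^2xy>1,\ H^{-1}<x/y<H\}.$$
Coordinate $i$ is **active** until the first time $\zeta_i\ge0$ at which either $(u_i,v_i)\notin\Omega$ or $i$ receives a shared hit. From then on it is inactive. Let $\pi_i=\Phi(u_i,v_i)$ for active $i$ and $\pi_i=0$ otherwise, and put $Q_t=\sum_i\pi_i$. Active coordinates satisfy
$$\pi_i\le u_iv_i\le H\min(u_i^2,v_i^2). \tag{3}$$

For symmetric matrices indexed by the active coordinates, let
$$\langle A,B\rangle=\sum_{i,j}\pi_i\pi_jA_{ij}B_{ij},$$
with norm $\|\cdot\|$. Two positive semidefinite (PSD) matrices have nonnegative inner product. Let $\operatorname{dist}(A)$ be the distance in this norm from $A$ to the PSD cone.

For active $i,j$, possibly equal, define
$$F^R_{ij}=\frac{\mu_t(Y_i=Y_j=1)}{u_iu_j},\qquad f^R_{ij}=F^R_{ij}-1,\qquad G^R_{ij}=(F^R_{ij})^{1-\gamma}-1,$$
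$$d^R_i=\sum_j\pi_j(f^R_{ij})^2,\qquad\sigma^R_i=\min(H^4,\ d_i^R/H^2).$$
Define the quantities with superscript $S$ in the same way from $\nu_t$. At each active coordinate $i$, run

- shared hits at rate $\pi_i$;
- private hits for $\mu_t$ at rate $\pi_i\sigma_i^R$;
- private hits for $\nu_t$ at rate $\pi_i\sigma_i^S$.

Inactive coordinates receive no hits. The rates are at most a constant times $u_iv_i$. Between hits and deactivations they are locally Lipschitz functions of $(\mu_t,\nu_t)$, and there are at most $n$ deactivations. So the process is well defined.

Write $\mathcal I[X]=\mathbb E\int_0^KX_t\,dt$. Lemma 3, with $w=T=K$ and $\lambda=0$, gives
$$\mathcal I[Q]\le\ln Z\le K^3N. \tag{4}$$

### 3.2. Second-moment bounds

Let $a_i^R=\pi_i(1+\sigma_i^R)$ and $a_i^S=\pi_i(1+\sigma_i^S)$ be the total hit rates. Put
$$h=\mathcal I\Big[\sum_i(a_i^R+a_i^S)\Big],\qquad J=\mathcal I\Big[\sum_i(a_i^Rd_i^R+a_i^Sd_i^S)\Big],\qquad V=\mathbb E\sum_i\big(u_i(K)^2+v_i(K)^2\big).$$

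A hit of $\mu_t$ at $i$ changes an active $u_j$ by $u_jf^R_{ij}$. The expected sum of the squared jumps of the martingale $u_j$ is at most $\mathbb Eu_j(K)^2$. The same holds for $v_j$, so (3) gives $J\le HV$.

We have $\sigma_i\le1+\sigma_id_i/H^2$, as one sees by considering $d_i\le H^2$ and $d_i>H^2$ separately. Together with (4), this gives
$$h\le4K^3N+J/H^2\le4K^3N+V/H.$$
Lemma 4 and (3) give
$$V\le4K^2N+2K\ln\big(2K^2H(1+H^4)\big)\,h.$$
For large $K$, these inequalities imply
$$V\le K^5N,\qquad h\le5K^3N,\qquad\mathcal I\big[\|f^R\|^2+\|f^S\|^2\big]\le J\le K^{17}N. \tag{5}$$
Since $\sigma_i^R=H^4$ whenever $d_i^R>H^6$, we also have
$$\mathcal I\Big[\sum_i\pi_id^R_i\,\mathbf 1\{d^R_i>H^6\}\Big]\le J/H^4\le K^{-31}N, \tag{6}$$
and likewise for $S$. The private hits were included in order to obtain (6).

### 3.3. Approximate positive semidefiniteness

The matrix $f^R$ is a covariance matrix, so it is PSD. The key point is that it remains nearly PSD when its large entries are damped.

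**Lemma 5.** *If $C_1$ is large enough, then $\mathcal I[\operatorname{dist}(G^R)^2]\le K^{-25}N$, and likewise for $G^S$.*

*Proof.* We drop the superscript $R$. Given the history up to time $t$, freeze $\pi$, $u$ and the active set. Starting from $\mu_t$, run an auxiliary localization $\mu^{(\alpha)}$, $\alpha\ge0$, as follows. For active $i$, write its $i$th marginal as $u_i\xi_i(\alpha)$, and let hits at $i$ arrive at rate $\pi_i\xi_i(\alpha)$. There are no other hits. Each $\xi_i$ is a martingale starting at $1$.

With $\mathbb E'$ denoting expectation over the auxiliary process, set
$$F^{(\alpha)}_{ij}=\mathbb E'[\xi_i(\alpha)\xi_j(\alpha)],\qquad f_{ij}^{(\alpha)}=F_{ij}^{(\alpha)}-1,\qquad\varphi(\alpha)=\mathcal I\big[\|f^{(\alpha)}\|^2\big].$$

*Step 1: monotonicity.* The matrix $f^{(\alpha)}$ is the covariance of $\xi(\alpha)$, and $f$ is the covariance of $(Y_i/u_i)_i$ under $\mu_t$. By the law of total covariance, $0\preceq f^{(\alpha)}\preceq f^{(\beta)}\preceq f$ for $\alpha\le\beta$. Since PSD matrices have nonnegative inner products, $\varphi$ is nondecreasing, $\varphi\le J$, and
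$$\mathcal I\big[\|F^{(\beta)}-F^{(\alpha)}\|^2\big]\le\varphi(\beta)-\varphi(\alpha). \tag{7}$$

*Step 2: the diagonal.* We claim that for $\alpha\ge3$,
$$\mathcal I\Big[\sum_j\pi_jF^{(\alpha)}_{jj}\Big]\lesssim N\alpha\ln\alpha. \tag{8}$$
Fix $t$. Apply Lemma 4 to the localization that follows the main process until time $t$ and then the auxiliary process for time $\alpha$.

By (3) and (5), the first part contributes $\lesssim N\ln\alpha$ to the expected integral in Lemma 4. In the second part, the ratio of the hit rate to the squared marginal is at most $H/\xi_i$, and $\xi_i\ln_+(H/\xi_i)\le H$. So this part contributes at most $\alpha\big(\ln(2K(K+\alpha))+H\big)\mathbb EQ_t$. Using $\pi_j\le Hu_j^2$, we obtain
$$\mathbb E\sum_j\pi_jF_{jj}^{(\alpha)}\lesssim(N+\alpha\,\mathbb EQ_t)\ln\alpha.$$
Integrating over $t$ and using (4) proves (8).

*Step 3: pinning.* Let $P_{ij}=\mu^{(\alpha)}(Y_i=Y_j=1)/(u_iu_j)$, so that $\mathbb E'P_{ij}=F_{ij}$. A hit at $i$ changes $\xi_j$ to $P_{ij}/\xi_i$. Hence the drift of $\sum_j\pi_j\xi_j\ln\xi_j$ is
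$$\sum_{i,j}\pi_i\pi_j\Big(P_{ij}\ln\frac{P_{ij}}{\xi_i\xi_j}-P_{ij}+\xi_i\xi_j\Big)\ \ge\ \sum_{i,j}\pi_i\pi_j\big(\sqrt{P_{ij}}-\sqrt{\xi_i\xi_j}\big)^2.$$
Terms with $\xi_i\xi_j=0$ vanish on both sides.

The function $(\sqrt x-\sqrt y)^2$ is jointly convex, and $\xi\ln\xi\le\xi\ln\alpha+\xi^2/\alpha$. With square roots taken entrywise, it follows that
$$\int_0^\alpha\big\|\sqrt F-\sqrt{F^{(\beta)}}\big\|^2d\beta\le\mathbb E'\sum_j\pi_j\xi_j(\alpha)\ln\xi_j(\alpha)\le Q_t\ln\alpha+\frac1\alpha\sum_j\pi_jF^{(\alpha)}_{jj}.$$
Apply $\mathcal I$ with $\alpha=2b$, and use (4) and (8). For every $b\ge3$, this yields a deterministic $\beta\in[b,2b]$ with
$$\mathcal I\Big[\big\|\sqrt F-\sqrt{F^{(\beta)}}\big\|^2\Big]\lesssim\frac{N\ln b}{b}. \tag{9}$$

*Step 4: sharp truncation.* For $z\ge0$, put $M=e^z$ and $f^{[z]}_{ij}=f_{ij}\mathbf 1\{F_{ij}\le M\}$. Suppose that $z\ge10$. Take $\alpha=M/z^3$, and take $\beta$ from (9) with $b=Mz^2$. Then $3\le\alpha\le\beta\le Mz^3$.

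Let $\mathcal B=\{j:F^{(\alpha)}_{jj}>M/z\}$. By (8),
$$\mathcal I\Big[\sum_{j\in\mathcal B}\pi_j\Big]\lesssim N/z.$$
Let $A$ be $f^{(\alpha)}$ with the rows and columns in $\mathcal B$ replaced by zero. Then $A$ is PSD. For $i,j\notin\mathcal B$, Cauchy–Schwarz gives $0\le F_{ij}^{(\alpha)}\le M/z$. We split $\|f^{[z]}-A\|^2$ into three parts.

- Entries with $i\in\mathcal B$ or $j\in\mathcal B$ contribute at most
$$2\sum_{j\in\mathcal B}\pi_jd_j\le2H^6\sum_{j\in\mathcal B}\pi_j+2\sum_j\pi_jd_j\mathbf 1\{d_j>H^6\}.$$
- Other entries with $F_{ij}>M$ satisfy $|A_{ij}|\le M/z\le2f_{ij}/z$. They contribute at most $4\|f\|^2/z^2$.
- In the remaining entries, both $F_{ij}$ and $F_{ij}^{(\alpha)}$ are at most $M$. Comparing each with $\min(F^{(\beta)}_{ij},M)$ gives
$$|F_{ij}-F^{(\alpha)}_{ij}|\le2\sqrt M\,\Big|\sqrt{F_{ij}}-\sqrt{F^{(\beta)}_{ij}}\Big|+|F_{ij}^{(\beta)}-F_{ij}^{(\alpha)}|.$$

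By (5), (6), (7) and (9), we conclude that
$$\mathcal I\big[\operatorname{dist}(f^{[z]})^2\big]\le2K^{-31}N+\frac{K^{O(1)}N}{z}+2\big(\varphi(e^zz^3)-\varphi(e^zz^{-3})\big). \tag{10}$$

*Step 5: averaging.* Let $z$ be exponentially distributed with rate $\gamma$. Then $\mathbb E_zf_{ij}^{[z]}=f_{ij}\max(1,F_{ij})^{-\gamma}$. This differs from $G_{ij}$ by at most $\gamma|f_{ij}|$. Indeed, for an entry $F\ge1$ the absolute difference is $1-F^{-\gamma}\le\gamma(F-1)$, and for $F<1$ it is $F^{1-\gamma}-F\le\gamma(1-F)$.

The squared distance to a convex set is convex, so
$$\operatorname{dist}(G)^2\le2\gamma^2\|f\|^2+2\,\mathbb E_z\operatorname{dist}(f^{[z]})^2.$$
The event $z\notin[\gamma^{-1/2},\gamma^{-2}]$ has probability at most $2\sqrt\gamma$. On this event we use $\operatorname{dist}(f^{[z]})\le\|f\|$.

For $z\in[\gamma^{-1/2},\gamma^{-2}]$ we use (10). Here $1/z\le\sqrt\gamma$ and $z^3\le e^L$, where $L=6\ln(1/\gamma)$. The density of $z$ is at most $\gamma$. Since $\varphi$ is nondecreasing with values in $[0,J]$,
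$$\int_{\mathbb R}\big(\varphi(e^{z+L})-\varphi(e^{z-L})\big)dz\le2LJ.$$
Altogether,
$$\mathcal I[\operatorname{dist}(G)^2]\le4K^{-31}N+K^{O(1)}\sqrt\gamma\,N.$$
This is at most $K^{-25}N$ when $C_1$ is large enough. ∎

### 3.4. The total rate hardly decreases

Let
$$\widetilde Q_t=\sum_{j\text{ initially active}}\Phi\big(u_j(t\wedge\zeta_j),v_j(t\wedge\zeta_j)\big).$$
Consider an active $j$. A shared hit at $i$ multiplies the $j$th term by $(1+G^R_{ij})(1+G^S_{ij})$, and a private hit multiplies it by the corresponding one of these two factors. Between hits, the logarithmic derivative of the term is $-(1-\gamma)\sum_i(a_i^Rf^R_{ij}+a_i^Sf^S_{ij})$. Therefore the drift of $\widetilde Q$ is
$$\langle G^R,G^S\rangle+\sum_{X\in\{R,S\}}\sum_{i,j}a_i^X\pi_j\big(G^X_{ij}-(1-\gamma)f^X_{ij}\big).$$

Convexity of $x^{-\gamma}$ gives $x^{1-\gamma}\ge x(1-\gamma(x-1))$ for $x\ge0$. Hence $G_{ij}-(1-\gamma)f_{ij}\ge-\gamma f_{ij}^2$. We also have $|G_{ij}|\le|f_{ij}|$. Comparing $G^R$ and $G^S$ with their projections onto the PSD cone, whose norms are no larger, gives
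$$\langle G^R,G^S\rangle\ge-\operatorname{dist}(G^R)\|f^S\|-\operatorname{dist}(G^S)\|f^R\|.$$
By Cauchy–Schwarz, (5) and Lemma 5, for every $t\le K$,
$$\mathbb E\widetilde Q_t\ge Q_0-2K^{-4}N-\gamma J\ge Q_0-3K^{-4}N. \tag{11}$$

The difference $\widetilde Q_t-Q_t$ is the sum of the values of $\Phi$ at the deactivations in $(0,t]$. Assign each deactivation to the first applicable case below.

1. It is caused by a shared hit at that coordinate. Then $\Phi=\Phi(1,1)\le r^{-2\gamma}$. The expected number of shared hits is at most $K^3N$, by (4).
2. We have $Hr^2u_jv_j\le1$. Then $\Phi\le1/(Hr^2)$, so these contribute at most $N/H$ in total.
3. We have $u_j/v_j\notin(H^{-1},H)$. Then $\Phi\le u_jv_j\le(u_j^2+v_j^2)/H$. By optional stopping for the submartingales $u_j^2+v_j^2$, these contribute at most $V/H$ in expectation.

Thus
$$\mathbb E(\widetilde Q_t-Q_t)\le K^{-4}N. \tag{12}$$

At time $0$ all marginals are at most $K/r$. So inactive coordinates have $u_iv_i\le K^2/(Hr^2)$, and active coordinates have $\pi_i\ge(HK^2)^{-\gamma}u_iv_i$. Hence $Q_0\ge\mathbb E|R\cap S|-K^{-4}N$.

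Together with (11) and (12), this gives $\mathbb EQ_t\ge\mathbb E|R\cap S|-5K^{-4}N$ for all $t\le K$. By (4),
$$\ln Z\ge\mathcal I[Q]\ge K\,\mathbb E|R\cap S|-5K^{-3}N.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $\varepsilon>0$ be smaller than a suitable absolute constant. Put $K=\varepsilon^{-20}$ and fix $r\ge\exp(K^{C_0})$. Set
$$\ell=n/r,\qquad k=\lfloor\varepsilon r\rfloor,\qquad m=r-3k,\qquad\eta=\varepsilon^8.$$
We first assume that $n\ge n_0(r,\varepsilon)$, where $n_0$ does not depend on $p$. This assumption is removed at the end.

Let $S$ denote a fresh sample from $p$, let $p_i=\Pr(i\in S)$, and let $U_j$ denote a union of $j$ fresh independent samples. We divide $S_1,\dots,S_r$ into four groups:

- $k$ sets reduce $S_0$ to a diffuse core;
- $m$ sets cover most of the core, which accounts for the main term;
- $k$ sets handle the coordinates with large $p_i$;
- $k$ sets cover whatever is left.

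### 4.1. Covering a remainder

**Lemma 6.** *With probability at least $1-\varepsilon^2$, the set $S_0$ satisfies*
$$\Pr(R\subseteq U_k)\ge e^{-\varepsilon\ell}\eta^{|R|}\quad\text{for every fixed }R\subseteq S_0. \tag{13}$$

*Proof.* Let $\rho(A)=\Pr(A\subseteq S)$. The sum of $1/\rho(A)$ over the $j$-subsets $A$ of $S_0$ has expectation at most $\binom nj$. By Markov's inequality, with probability at least $1-(n+1)/n^2$,
$$\sum_{A\subseteq S_0,\ |A|=j}\frac1{\rho(A)}\le n^2\binom nj\quad\text{for all }j. \tag{14}$$
Fix such an $S_0$. Put $a=\lceil\varepsilon^{-3}N\rceil$, $b=e\sqrt{an}$ and
$$\Psi(x)=\int_0^x\ln(1+b^2/y^2)\,dy=x\ln(1+b^2/x^2)+2b\arctan(x/b).$$
The function $\Psi$ is increasing, concave and less than $4b$.

Suppose that $R\subseteq S_0$ has size $x>a$, and let $w=b^2/x^2$. By (14) and Cauchy–Schwarz,
$$\mathbb E(1+w)^{|R\cap S|}\ge w^a\sum_{A\subseteq R,\ |A|=a}\rho(A)\ge\frac{w^a\binom xa^2}{n^2\binom na}\ge\frac1{n^2}\Big(\frac{wx^2}{ean}\Big)^a=\frac{e^a}{n^2}.$$
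So some integer $y$ satisfies $\Pr(|R\cap S|=y)(1+w)^y\ge e^{a/2}$. By concavity, $\Delta:=\Psi(x)-\Psi(x-y)\ge y\ln(1+w)$. Hence $\Delta\ge a/2$, and with probability at least $e^{-\Delta}$ the next sample lowers $\Psi$ of the uncovered size by exactly $\Delta$.

Repeat this step while more than $a$ points remain. At most $8b/a\le8e\,\varepsilon^{3/2}r\le k-1$ steps are needed. By induction on $|R|$, all of them succeed with probability at least $e^{-\Psi(|R|)}$. By (14), one further sample covers the remaining set, of size at most $a$, with probability at least
$$n^{-2}\big(a/(en)\big)^a\ge e^{-\varepsilon\ell/2}.$$
The last inequality holds because $a\ln(en/a)=O(\varepsilon^{-3}\ell\,(\ln r)/r)$.

Finally, let $x_0=\varepsilon^2\ell$. Then $1+b^2/x_0^2\le1/\eta$, so for all $x\ge0$,
$$\Psi(x)\le\Psi(x_0)+x\Psi'(x_0)\le x_0\big(\ln(1/\eta)+2\big)+x\ln(1/\eta)\le\varepsilon\ell/2+x\ln(1/\eta).$$
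This proves (13). ∎

### 4.2. Frequent coordinates

Let $B=\{i:p_i>\varepsilon^{-2}/r\}$. Then $\mathbb E|S_0\setminus B|\le\varepsilon^{-2}\ell$. Since $xe^{-kx}$ decreases for $x\ge1/k$,
$$\sum_{i\in B}p_i(1-p_i)^k\le\varepsilon^{-2}e^{-1/(2\varepsilon)}\ell\le\varepsilon^4\ell.$$
By Markov's inequality, with probability at least $1-2\varepsilon^2$,
$$|S_0\setminus B|\le\varepsilon^{-4}\ell\qquad\text{and}\qquad\sum_{i\in S_0\cap B}(1-p_i)^k\le\varepsilon^2\ell. \tag{15}$$
For each $S_0$ satisfying (15), Jensen's inequality gives
$$\mathbb E\,\eta^{|(S_0\cap B)\setminus U_k|}\ge\eta^{\varepsilon^2\ell}\ge e^{-\varepsilon\ell}. \tag{16}$$

### 4.3. A diffuse core

We define a new law $\Pr^*$ for $(S_0,S_1,\dots,S_k)$, together with a *core* $D\subseteq S_0\setminus B$ determined by these sets. Put $\kappa=\varepsilon^5$.

Draw $S_0\sim p$. If $|S_0\setminus B|>\varepsilon^{-4}\ell$, set $D=\varnothing$. Otherwise start with $D=S_0\setminus B$. While $\mathbb E_Se^{\kappa|D\cap S|}>e^{3N}$, let $y$ be the least integer with
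$$\Pr(|D\cap S|=y)\,e^{\kappa y}\ge e^{2N}.$$
Such a $y$ exists because $e^N\ge n+1$. Draw the next set $S_j$ from $p$ conditioned on $|D\cap S_j|=y$, and replace $D$ by $D\setminus S_j$. When the procedure stops, draw any unused sets among $S_1,\dots,S_k$ independently from $p$.

Each step removes $y\ge2N/\kappa$ points, so there are at most $\varepsilon r/2\le k$ steps. Each step conditions on an event of probability at least $e^{-\kappa y}$, and the values of $y$ sum to at most $\varepsilon^{-4}\ell$. Hence every event $\mathcal E$ satisfies
$$\Pr(\mathcal E)\ge e^{-\varepsilon\ell}\,{\Pr}^*(\mathcal E). \tag{17}$$

Under $\Pr^*$, the set $S_0$ still has law $p$. The final core always satisfies
$$|D|\le\varepsilon^{-4}\ell,\qquad\mathbb E_Se^{\kappa|D\cap S|}\le e^{3N}. \tag{18}$$
If (15) holds, then $S_0\setminus B\subseteq D\cup S_1\cup\dots\cup S_k$.

Let $q_i=\Pr^*(i\in D)$, so that $q_i\le\varepsilon^{-2}/r$. Call a core $D$ **good** if
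$$\ln\mathbb E_S\prod_{i\in D\cap S}(1+w_i)\ge\sum_{i\in D}w_iq_i-\varepsilon N\quad\text{for all }w\in[0,1/\eta]^D. \tag{19}$$

**Lemma 7.** $\Pr^*(D\text{ is good})\ge1-\varepsilon^2$.

*Proof.* Suppose not. For each core $D$ that is not good, choose a vector $w=w(D)$ violating (19). We have $0\le\sum_{i\in D}w_iq_i\le\varepsilon^{-14}N$. By the pigeonhole principle, there are a number $x$ and a family $\mathcal A$ of such cores, with $\Pr^*(D\in\mathcal A)\ge\varepsilon^{18}$, on which
$$x\le\sum_{i\in D}w_iq_i\le x+\varepsilon N/2.$$

Draw $D$ conditioned on $D\in\mathcal A$, and form $R$ by keeping each $i\in D$ independently with probability $w_i/K$. Let $D'$ be an independent, unconditioned core. Note that $D'$ is a subset of a sample from $p$.

Both $R$ and $D'$ have marginals at most $\varepsilon^{-18}q_i\le K/r$. By (18), for each of them the exponential moment in the definition of diffuseness is at most $\varepsilon^{-18}e^{3N}\le e^{KN}$. So both are $K$-diffuse. Since $K\,\mathbb E|R\cap D'|\ge x$, Theorem 2 gives
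$$\ln\mathbb E(1+K)^{|R\cap D'|}\ge x-N/K.$$
On the other hand, the failure of (19) gives
$$\mathbb E(1+K)^{|R\cap D'|}=\mathbb E\prod_{i\in D\cap D'}(1+w_i)\le\mathbb E\prod_{i\in D\cap S}(1+w_i)\le e^{x-\varepsilon N/2}.$$
This is a contradiction, because $1/K<\varepsilon/2$. ∎

### 4.4. Covering the core

Define $\theta_i(j)=1-(1-\eta)e^{-q_ij}\in[\eta,1]$.

**Lemma 8.** *If $D$ is good, then for every $R\subseteq D$ and every integer $j\ge0$,*
$$\mathbb E\,\eta^{|R\setminus U_j|}\ge e^{-j\varepsilon N}\prod_{i\in R}\theta_i(j).$$

*Proof.* We use induction on $j$. Equality holds for $j=0$.

For the inductive step, put $w_i=1/\theta_i(j)-1$ for $i\in R$, and $w_i=0$ for $i\in D\setminus R$. The function $\ln\theta_i$ is concave and has derivative $q_iw_i$ at $j$ for $i\in R$. So $\theta_i(j+1)\le\theta_i(j)e^{q_iw_i}$. Conditioning on the first sample, and then using the induction hypothesis and (19), we get
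$$\begin{aligned}\mathbb E\,\eta^{|R\setminus U_{j+1}|}&\ge e^{-j\varepsilon N}\,\mathbb E_S\prod_{i\in R\setminus S}\theta_i(j)\\&=e^{-j\varepsilon N}\prod_{i\in R}\theta_i(j)\cdot\mathbb E_S\prod_{i\in R\cap S}(1+w_i)\\&\ge e^{-(j+1)\varepsilon N}\prod_{i\in R}\theta_i(j+1).\qquad∎\end{aligned}$$

The constant in Theorem 1 comes from the inequality
$$\ln y\,\ln(1-y)\le(\ln2)^2\qquad(0<y<1). \tag{20}$$
To check it, note that the derivative of the left side has the sign of $(1-y)\ln(1-y)-y\ln y$. This function is concave on $[0,\frac12]$ and vanishes at both endpoints. So the left side of (20) increases on $(0,\frac12]$, and it is symmetric about $\frac12$.

Let $W(D)=-\sum_{i\in D}\ln\theta_i(m)\ge0$. By (20) with $y=e^{-q_im}$,
$$\mathbb E^*W(D)\le\sum_{i:\,q_i>0}q_i\ln\frac1{1-e^{-q_im}}\le(\ln2)^2\,\frac nm.$$
By Markov's inequality, with $\Pr^*$-probability at least $\varepsilon/(1+\varepsilon)$,
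$$W(D)\le(1+\varepsilon)(\ln2)^2\,n/m. \tag{21}$$

### 4.5. Conclusion

Let $\mathcal E$ be the event that (13), (15) and (21) hold and $D$ is good. Then
$${\Pr}^*(\mathcal E)\ge\frac{\varepsilon}{1+\varepsilon}-4\varepsilon^2\ge\frac\varepsilon2.$$
By (17), $\Pr(\mathcal E)\ge\frac\varepsilon2e^{-\varepsilon\ell}$.

Work now under the original product law, and fix an outcome $(S_0,\dots,S_k)\in\mathcal E$. Let $R_1$ be the part of $D$ missed by the next $m$ sets. Let $R_2$ be the part of $S_0\cap B$ missed by the $k$ sets after those. The sets $R_1$ and $R_2$ are independent. If the last $k$ sets cover $R_1\cup R_2$, then $S_0$ is covered.

By (13), (16) and Lemma 8, and since $mN\le\ell$, this happens with conditional probability at least
$$e^{-\varepsilon\ell}\,\mathbb E\eta^{|R_1|}\,\mathbb E\eta^{|R_2|}\ge e^{-3\varepsilon\ell-W(D)}.$$
We have $m\ge(1-3\varepsilon)r$, and $\varepsilon/2\ge e^{-\varepsilon\ell}$ for large $n$. Therefore
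$$\tau_r(p)\ge\exp\big(-((\ln2)^2+8\varepsilon)\,n/r\big) \tag{22}$$
for every $p$, provided that $n\ge n_0(r,\varepsilon)$.

For arbitrary $n$, let $p^{\otimes j}$ be the law of the union of $j$ independent samples from $p$, placed on $j$ disjoint copies of $[n]$. Then $\tau_r(p^{\otimes j})=\tau_r(p)^j$. Apply (22) to $p^{\otimes j}$ with $j$ large and take $j$th roots. This proves (22) for every $n$.

For $r$ above an absolute constant, we may take $\varepsilon=(\ln r)^{-c}$ with $c=1/(20C_0)$, which gives Theorem 1 for these $r$. For the remaining values of $r$, the theorem follows from the lower bound in (2) after increasing $C$. ∎
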